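\documentclass[onecolumn,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eq}[1]{Eq.~\eqref{eq:#1}}
\newcommand{\eqs}[2]{Eqs.~\eqref{eq:#1} and \eqref{eq:#2}}
\newcommand{\e}{\epsilon}
\newcommand{\df}{\mathrm{d}}
\newcommand{\nn}{\nonumber}
\newcommand{\as}{\alpha_s}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\head}[1]{\vspace{0.3cm}\noindent{\bf\underline{#1}}\vspace{0.1cm}}
\allowdisplaybreaks[4]

\begin{document}

\title{Thrust at Next-to-Leading Power with Next-to-Leading Logarithms Summed to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum the two highest towers of logarithms, $\as^n\ln^{2n-1}\tau$ and $\as^n\ln^{2n-2}\tau$, in the nonsingular part of the $e^+e^-$ thrust distribution, where $\tau=1-T$. Precision determinations of $\as(m_Z)$ treat this part at fixed order, and only its first tower was known to all orders. Our result is in closed form, holds for any number of colors and light flavors, and includes both soft gluon and soft quark effects. Infrared finiteness reduces the second tower to the momentum regions that scale as $\tau^{-\e}$ and $\tau^{-2\e}$ in $d=4-2\e$ dimensions. We obtain these regions at every order from mass factorization of single-inclusive annihilation and from one-emission integrals. At second order the new term is $(\as/4\pi)^2\,C_F(16C_A-2C_F-8\beta_0)\ln^2\tau$. The same derivation gives both towers for heavy jet mass. The result can be inserted directly into the thrust factorization formula of Abbate et al. We do not carry out a new fit to data.
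\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Event shapes in $e^+e^-$ annihilation give some of the most precise measurements of the strong coupling. The best studied of them is thrust~\cite{Farhi},
\begin{align}
T=\max_{\hat{\bf t}}\frac{\sum_i|\hat{\bf t}\cdot\vec p_i|}{\sum_i|\vec p_i|}\,,\qquad \tau=1-T\,.
\end{align}
Events with two narrow jets have $\tau\ll1$. In this limit the partonic distribution is an expansion in powers of $\tau$, and each power comes with up to two logarithms per order in $\as$. The leading-power (LP) or \emph{singular} terms have the form $\as^n\ln^m\tau/\tau$. The remainder is the \emph{nonsingular} distribution. It begins with the next-to-leading-power (NLP) terms $\as^n\ln^m\tau$, with $m\le 2n-1$.

The singular terms have been summed at NLL~\cite{CTTW}, N$^3$LL~\cite{BS} and N$^4$LL~\cite{Aglietti,Buonocore26} order. Abbate, Fickinger, Hoang, Mateu and Stewart~\cite{AFHMS} combined the N$^3$LL summation with a nonperturbative soft function and with the nonsingular terms at $\cO(\as^3)$. Their fit gave $\as(m_Z)=0.1135\pm0.0011$, and a recent update gives $0.1136\pm0.0012$~\cite{Benitez}. In all of these analyses the nonsingular terms are kept at fixed order, and beyond $\cO(\as)$ they are taken from numerical programs. The summation of their logarithms is the first of the open theoretical problems listed in the conclusions of Ref.~\cite{AFHMS}.

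Progress on this problem is collected in Tab.~\ref{tab:history}. The highest tower, $\as^n\ln^{2n-1}\tau$, is now known to all orders. Renormalization group treatments of it~\cite{MSVZ18,Beneke22} also generate running-coupling terms in the next tower, but they do not determine that tower. The obstacle is that NLP factorization theorems contain many new jet and soft functions, joined by convolutions that diverge at their endpoints. Their ingredients are still being computed~\cite{Beneke26,Bijleveld}. Detailed studies at $\cO(\as)$ can be found in Refs.~\cite{Agarwal,Buonocore23}. To our knowledge the coefficient of $\as^n\ln^{2n-2}\tau$ has not been derived for any $n\ge2$.

\begin{table}[t]
\begin{tabular}{llll}
 & process & orders & logarithms at NLP\\ \hline
Ref.~\cite{MRSTZ} & $e^+e^-$ & $\as$, $\as^2$ & highest\\
Ref.~\cite{MSVZ18} & $H\to gg$, gluons only & all & highest\\
Ref.~\cite{MSVZ19} & $e^+e^-$ & all & highest; soft quark part conjectured in QCD\\
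Refs.~\cite{Beneke20,Beneke22}\quad & $e^+e^-$, gluon jet channel\quad & all & highest\\
This work & $e^+e^-$, all channels & all & two highest
\end{tabular}
\caption{Analytic results for the NLP logarithms of thrust beyond the lowest order.}
\label{tab:history}
\end{table}

In this paper we derive these coefficients for all $n$. We stay in $d$ dimensions until the last step, so the endpoint divergences never have to be subtracted. Two existing ideas are used. The first is the set of consistency relations among momentum regions introduced for thrust by Moult, Rothen, Stewart, Tackmann and Zhu~\cite{MRSTZ}, who noted that they also constrain subleading logarithms. They were applied to soft quark effects at all orders in Refs.~\cite{MSVZ19,Beneke20}. The second is Vogt's method~\cite{Vogt} for obtaining threshold logarithms from the $d$-dimensional structure of unfactorized cross sections. For single-inclusive annihilation (SIA) it was worked out in Refs.~\cite{LAV,ALV}, and the quark coefficient functions were obtained earlier from physical evolution kernels~\cite{MV}. What we add is the following:
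\begin{itemize}
\item The purely collinear regions of thrust with radiation in one hemisphere are identified with the unfactorized SIA cross section. This supplies the regions with two collinear loops, which the second tower requires and the first does not.
\item The two other regions needed for the second tower are computed with any number of hard loops.
\item These ingredients are combined into closed expressions for thrust and heavy jet mass.
\end{itemize}

The paper is organized as follows. Section~\ref{sec:formalism} states the result and derives its ingredients, and Sec.~\ref{sec:sum} combines them. Section~\ref{sec:expansion} gives the expansion in $\as$. Cross checks are presented in Sec.~\ref{sec:checks} and conclusions in Sec.~\ref{sec:conc}. Appendix~\ref{app:formulae} collects the fixed-order input, and Appendix~\ref{app:SIA} solves the mass factorization constraints for SIA.

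\section{Formalism}
\label{sec:formalism}

\subsection{Overview}

In the factorization formula of Ref.~\cite{AFHMS} the partonic cross section is convolved with a nonperturbative soft function. For massless quarks, and before renormalon subtractions, this partonic cross section is
\begin{align}\label{eq:split}
\frac{1}{\sigma_0}\frac{\df\hat\sigma}{\df\tau}=\frac{1}{\sigma_0}\frac{\df\hat\sigma_{\rm s}}{\df\tau}+f(\tau)\,,\qquad
f(\tau)=\sum_{n\ge1}\Big(\frac{\as(Q)}{2\pi}\Big)^n f_n(\tau)\,.
\end{align}
Here $Q$ is the center-of-mass energy, $\sigma_0$ is the Born cross section, and $\hat\sigma_{\rm s}$ contains the singular terms. We consider the vector current, integrated over the event orientation. The same $f$ describes the flavor nonsinglet part of the axial current. We use the notation
\begin{align}\label{eq:notation}
a=\frac{\as(Q)}{4\pi}\,,\quad L=\ln\tau\,,\quad w=aL^2\,,\quad
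\Delta=C_A-C_F\,,\quad C_s=C_F+s\Delta\,,\quad \beta_0=\frac{11}{3}C_A-\frac23n_f\,.
\end{align}

Our result is that, at each order $a^n$ and for $\tau\to0$,
\begin{align}
f(\tau)=f_{\rm LL}(\tau)+f_{\rm NLL}(\tau)+\cO(a^nL^{2n-3})\,,
\end{align}
where
\begin{align}
f_{\rm LL}&=4C_F\,aL\,\bigg[2e^{-4C_Fw}-\int_0^1\!\df s\;e^{-4C_sw}\bigg]\,,\label{eq:LL}\\
f_{\rm NLL}&=4C_F\,a\,\bigg\{-e^{-4C_Aw}-w\,e^{-4C_Fw}\big[8C_F+3\beta_0-8\beta_0C_Fw\big]\nn\\
&\qquad\qquad+w\int_0^1\!\df s\;e^{-4C_sw}\Big[\beta_0+3C_F(3-s)-2\beta_0w\big(2C_F+\Delta\,s(3-s)\big)\Big]\bigg\}\,.\label{eq:NLL}
\end{align}
Equation~\eqref{eq:LL} is the known first tower, and \eq{NLL} is new. The integrals $I_k=\int_0^1\df s\,s^ke^{-4C_sw}$ are elementary:
\begin{align}
I_0=\frac{e^{-4C_Fw}-e^{-4C_Aw}}{4\Delta w}\,,\qquad I_k=\frac{kI_{k-1}-e^{-4C_Aw}}{4\Delta w}\quad(k\ge1)\,.
\end{align}

Let $\rho_{1,2}$ be the squared invariant masses of the two thrust hemispheres in units of $Q^2$. For heavy jet mass, $\rho=\max(\rho_1,\rho_2)$, we set $L=\ln\rho$ and find
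\begin{align}\label{eq:HJM}
f^{\rho}_{\rm LL}=f_{\rm LL}\,,\qquad f^\rho_{\rm NLL}=f_{\rm NLL}+16\,C_FC_A\,a\,w\,I_0\,.
\end{align}

To include the thrust result in the formula of Ref.~\cite{AFHMS}, one evaluates the nonsingular term at a renormalization scale of order $Q$ and replaces it by
\begin{align}\label{eq:matched}
\sum_{n=1}^3\Big(\frac{\as}{2\pi}\Big)^nf_n(\tau)+\Theta(\tau)\,\big[f_{\rm LL}+f_{\rm NLL}\big]_{n\ge4}\,.
\end{align}
The subscript removes the first three orders in $a$. The function $\Theta$ is smooth, equals one at small $\tau$, and vanishes for $\tau\ge1/3$. The cross section then remains exact through $\cO(\as^3)$, is unchanged in the multijet region, and contains both NLP towers at every higher order.

The derivation rests on three standard all-order properties of perturbative QCD, which we use without proving them again. They are the expansion by hard, collinear and soft regions~\cite{BenekeSmirnov} in the form of \eqs{regions}{SIAdef}, the infrared finiteness of the event shape, and mass factorization for SIA. The only two-loop input is the large-$N$ limit of the timelike splitting functions, given in \eq{P}.

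\subsection{Order Counting}
\label{subsec:counting}

The labels LL and NLL refer here to towers in the NLP cross section. This differs from the counting in the exponent that is used for the singular terms.

We work in $d=4-2\e$ dimensions with the $\overline{\rm MS}$ coupling at $\mu=Q$. Every loop is either hard, collinear to one of the two jets, or soft. The integral over a real emission counts as a loop. The three types of loop scale as $1$, $y$ and $y^2$, where $y=\tau^{-\e}$. The NLP cross section therefore has the form~\cite{MRSTZ}
\begin{align}\label{eq:regions}
\sum_{n\ge1}a^n\sum_{j=1}^{2n}c_{n,j}(\e)\,y^j\,,
\end{align}
where the $c_{n,j}$ are Laurent series in $\e$. The term $j=0$ is absent because hard loops alone leave $\tau=0$. Coupling counterterms preserve this form. We write $c_j=\sum_na^nc_{n,j}$.

Any polynomial in $y$ with such coefficients can be written as $\sum_p\e^{-p}P_p(y)$, and we call $p$ the \emph{weight}. With $y=e^{\e\ell}$ one has
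\begin{align}\label{eq:weight}
\e^{-p}P_p(e^{\e\ell})=\sum_{r\ge0}\frac{\e^{r-p}\,\ell^r}{r!}\,\big(y\partial_y\big)^rP_p(y)\Big|_{y=1}\,.
\end{align}
The monomial $\e^{r-p}\ell^r$ determines $p$, so different weights cannot cancel against each other. At order $a^n$ the two towers have weights $2n-1$ and $2n-2$ for NLP quantities, and $2n$ and $2n-1$ for LP quantities. We will see that no higher weights occur.

It is convenient to introduce
\begin{align}
u=\frac{a}{\e^2}\,.
\end{align}
The two towers are then the first two orders in $\e$ at fixed $u$ and $y$. Equations written in terms of $u$ are understood to this accuracy. In particular, factors $1+\cO(\e^2)$ such as $e^{\e\gamma_E}/\Gamma(1-\e)$ are dropped, and the bare coupling in units of $Q$ is
\begin{align}\label{eq:a0}
a_0=a\,(1-\e\beta_0u)\,.
\end{align}

\subsection{Consistency Relations}
\label{subsec:consistency}

Write the coefficient of $a^n$ in \eq{regions} as $\sum_p\e^{-p}P_p(y)$. It must be finite as $\e\to0$. By \eq{weight}, $P_p$ then has a zero of order at least $p$ at $y=1$. It also vanishes at $y=0$ and has degree at most $2n$. Hence $P_p=0$ for $p\ge2n$, and
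\begin{align}\label{eq:Pp}
P_{2n-1}=A_n\,y(1-y)^{2n-1}\,,\qquad P_{2n-2}=y(1-y)^{2n-2}\,(B_n+B'_ny)
\end{align}
for some constants $A_n$, $B_n$ and $B_n'$. Since $1-y=\e L+\cO(\e^2)$, the four-dimensional limit is
\begin{align}
A_nL^{2n-1}+(B_n+B_n')L^{2n-2}+\cO(L^{2n-3})\,.
\end{align}
Reading off the coefficients of $y$ and $y^2$ in \eq{Pp} gives
\begin{align}
c_{n,1}=\frac{A_n}{\e^{2n-1}}+\frac{B_n}{\e^{2n-2}}+\ldots\,,\qquad
c_{n,2}+(2n-1)\,c_{n,1}=\frac{B_n+B_n'}{\e^{2n-2}}+\ldots\,.
\end{align}
The second tower is thus the leading pole of
\begin{align}\label{eq:Ddef}
\cD=c_2+(2u\partial_u-1)\,c_1\,.
\end{align}
The rules for reading off the result are
\begin{align}\label{eq:rules}
c_1=\e u\,F_1(u)+\cO(\e^2)\ \Rightarrow\ f_{\rm LL}=aL\,F_1(w)\,,\qquad
\cD=\e^2u\,F_2(u)+\cO(\e^3)\ \Rightarrow\ f_{\rm NLL}=a\,F_2(w)\,.
\end{align}
The absence of an $\cO(\e)$ term in $\cD$ is not used as an input below, and will serve as a check.

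It remains to find $c_1$ and $c_2$, each with any number of hard loops. The coefficient $c_1$ comes from one collinear emission. The coefficient $c_2$ comes from two collinear loops in the same hemisphere, from one collinear loop in each hemisphere, and from one soft loop. In the last two cases these loops must be real emissions, since otherwise they are scaleless. We treat the three cases in turn.

\subsection{Collinear Radiation in One Hemisphere}
\label{subsec:SIA}

Suppose there are no soft loops and all collinear loops belong to one hemisphere. The other hemisphere then contains a single massless parton. If its energy is $xQ/2$, then $\tau=\rho=1-x\equiv t$ exactly. After expansion in the region, the collinear partons are integrated over all of their phase space at fixed total invariant mass squared $tQ^2$.

The same integrands and integrals appear in the unfactorized SIA cross section for finding a parton with $x\to1$. They are all of its regions, because in SIA the soft loops and the loops collinear to the tagged parton are scaleless. We denote the SIA cross sections, divided by $\sigma_0$, by $\hat\sigma_g$ for a tagged gluon and by $2\hat\sigma_q$ for the sum over all tagged quarks and antiquarks. They have the form~\cite{Vogt,LAV}
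\begin{align}\label{eq:SIAdef}
\hat\sigma_q(t)=H\,\delta(t)+\sum_{k\ge1}t^{-k\e}\Big[-\frac{k\e\,W_k}{t}+V_k+\cO(t)\Big]\,,\qquad
\hat\sigma_g(t)=\sum_{k\ge1}t^{-k\e}\big[G_k+\cO(t)\big]\,.
\end{align}
Here $k$ counts collinear loops, so $k\le n$ at order $a^n$. The coefficient $H=|F(Q^2)|^2$ is the squared on-shell quark form factor. The contribution of these regions to $c_k$ is $2V_k+G_k$.

Define $W(y)=H+\sum_kW_ky^k$, $V(y)=\sum_kV_ky^k$ and $G(y)=\sum_kG_ky^k$. In Appendix~\ref{app:SIA} we show that
\begin{align}
\ln W&=4C_Fu(y-1)+\e\,C_F\big[3u(y-2)+\beta_0u^2(y-1)(y-3)\big]\,,\label{eq:W}\\
V&=2\e\,C_Fu\,y\,W\,\Big\{2+\e\big[-3+4C_Fu+\beta_0u(y-2)\big]\Big\}\,,\label{eq:V}\\
G&=-4\e\,C_Fu\,y\int_0^1\!\df s\;e^{4u(y-1)C_s}\,\Big[1+\e\big(\phi_0+\phi_1y+\beta_0u^2\hat C_s\,y^2\big)\Big]\,,\label{eq:G}
\end{align}
where $\hat C_s=C_F+s^2\Delta$ and
\begin{align}\label{eq:phi}
\phi_0=-u\big[6C_F+(2\beta_0+4\Delta)s\big]+3\beta_0u^2\hat C_s\,,\qquad
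\phi_1=u\big[3C_F(1+s)+4\Delta s\big]-4\beta_0u^2\hat C_s\,.
\end{align}
Setting $y=0$ in \eq{W} gives
\begin{align}\label{eq:H}
H=e^{-4C_Fu}\,(1+\e h)\,,\qquad h=-6C_Fu+3\beta_0C_Fu^2=\phi_0\big|_{s=0}\,,
\end{align}
which are the known leading poles of the form factor~\cite{MagneaSterman}.

\subsection{Collinear Radiation in Both Hemispheres}
\label{subsec:both}

Now each hemisphere contains two collinear partons, and all virtual loops are hard. Let $k_{1\perp}$ and $k_{2\perp}$ be the transverse momenta inside the two pairs, so that $\rho_i\propto k_{i\perp}^2$ at fixed momentum fractions. Hard loops are by definition Taylor expanded in these momenta. The squared amplitude is therefore a series in the $k_{i\perp}$ that is at most as singular as $1/(\rho_1\rho_2)$. Terms odd in either $k_{i\perp}$ vanish in the azimuthal integrals. After the integrals over momentum fractions one is left with
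\begin{align}
(\rho_1\rho_2)^{-1-\e}\,\big[K_0+K_1\rho_1+K_2\rho_2+\ldots\big]\,.
\end{align}

The term $K_1$ is leading as $\rho_2\to0$. In that limit the second pair factorizes into its parent parton and a tree-level splitting kernel. Spin correlations drop out in the azimuthal average. So $K_1$ is the NLP three-parton cross section with hard loops, $V_1$ or $G_1$, times the one-loop jet function $\cJ_p(\rho_2)=-\e j_p\,\rho_2^{-1-\e}$ of the parent. Integrating the kernels gives the familiar bare values
\begin{align}\label{eq:j}
j_q&=a_0C_F\Big(\frac4{\e^2}+\frac3\e\Big)=4C_Fu+\e\,C_Fu\,(3-4\beta_0u)\,,\nn\\
j_g&=a_0\Big(\frac{4C_A}{\e^2}+\frac{\beta_0}\e\Big)=4C_Au+\e\,\beta_0u\,(1-4C_Au)\,.
\end{align}
As it should, \eq{W} gives $W_1=Hj_q$.

The term $K_2$ is treated in the same way. Both observables are symmetric in $\rho_1$ and $\rho_2$, so we may give the label 1 to the hemisphere that carries the power correction. Through NLP the region then contributes
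\begin{align}\label{eq:twohemi}
\frac1{\sigma_0}\frac{\df^2\hat\sigma}{\df\rho_1\df\rho_2}=H\,\cJ_q(\rho_1)\cJ_q(\rho_2)+\rho_1^{-\e}\big[2V_1\,\cJ_q(\rho_2)+G_1\,\cJ_g(\rho_2)\big]\,.
\end{align}

For massless partons $T^2=1-2(\rho_1+\rho_2)+(\rho_1-\rho_2)^2$, and so
\begin{align}
\tau=\rho_1+\rho_2+2\rho_1\rho_2+\ldots\,.
\end{align}
The quadratic term changes the measurement by $-2\rho_1\rho_2\,\partial_\tau\delta(\tau-\rho_1-\rho_2)$, which turns the first term of \eq{twohemi} into an NLP correction. Each of the remaining convolutions gives $\tau^{-2\e}\,\Gamma(1-\e)^2/\Gamma(1-2\e)=y^2[1+\cO(\e^2)]$. The contribution to $c_2$ for thrust is therefore
\begin{align}\label{eq:cctau}
2V_1j_q+G_1j_g-2\e^2Hj_q^2\,.
\end{align}
For heavy jet mass the first term of \eq{twohemi} remains purely LP. The second is integrated over $\rho_{1,2}<\rho$ and differentiated with respect to $\rho$, which gives
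\begin{align}\label{eq:ccrho}
\frac{1-2\e}{1-\e}\,\big(2V_1j_q+G_1j_g\big)\,.
\end{align}

\subsection{Soft Radiation}
\label{subsec:soft}

The last region has three partons, one of which has soft momentum $k$, and only hard virtual loops. We first show that these loops multiply the tree-level cross section by $H$.

For a soft gluon this is the Low--Burnett--Kroll theorem~\cite{Low,BK}, which applies to hard loops without modification (see Ref.~\cite{Bonocore} for an explicit example). Hard subdiagrams are Taylor series in $k$, so poles in $k$ arise only from emission off the external quarks. In those diagrams the off-shell terms of the hard vertex cancel the adjacent propagator. The amplitude is thus $F(Q^2)$ times the tree amplitude, plus a remainder $R^\mu(k)$ that is regular at $k=0$. The full amplitude and the tree amplitude both obey the Ward identity. Hence $k_\mu R^\mu=0$ and $R^\mu(0)=0$. The remainder is then suppressed by two powers of $k$ relative to the eikonal term and does not contribute at NLP.

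For a soft quark or antiquark the leading term is already of NLP size. It comes from the pole in the invariant mass of the soft fermion and the gluon, whose residue contains $F(Q^2)$. A pole in the invariant mass of the two fermions would require a $\gamma^*gg$ vertex, which vanishes by Furry's theorem.

We may therefore use the tree-level distribution in \eq{tree}, for which $\tau=\rho=\min_it_i$. The gluon is soft for $t_1,t_2\sim\tau$ and the quark is soft for $t_2,t_3\sim\tau$. Expanding to NLP, and doubling the second result to include the antiquark, gives
\begin{align}
S_g\,y^2&=-4C_Fa_0H(1-\e)\int_0^\infty\!\df t_1\df t_2\;\frac{t_1+t_2}{(t_1t_2)^{1+\e}}\;\delta\big(\tau-\min(t_1,t_2)\big)\,,\nn\\
S_q\,y^2&=4C_Fa_0H(1-\e)\int_0^\infty\!\df t_2\df t_3\;\frac{1}{t_2^{1+\e}\,t_3^{\e}}\;\delta\big(\tau-\min(t_2,t_3)\big)\,.
\end{align}
In dimensional regularization $\int_\tau^\infty\df t\,t^{-1-\e}=\tau^{-\e}/\e$ and $\int_\tau^\infty\df t\,t^{-\e}=-\tau^{1-\e}/(1-\e)$. Using \eq{a0}, the contributions to $c_2$ are
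\begin{align}\label{eq:S}
S_g=-2S_q\,,\qquad S_q=4\e\,C_Fu\,H\,(1-2\e-\e\beta_0u)\,.
\end{align}

\section{Summation of the Two Towers}
\label{sec:sum}

Collecting the regions, we have for thrust
\begin{align}\label{eq:c12}
c_1&=2V_1+G_1\,,\nn\\
c_2&=\big(2V_2+2V_1j_q-2\e^2Hj_q^2+S_g\big)+\big(G_2+G_1j_g+S_q\big)\,.
\end{align}
We split \eq{Ddef} accordingly as $\cD=\cD_q+\cD_g$. The first part contains the terms with two quark jets, and the second those with a gluon jet.

\head{Two quark jets}

\noindent
From \eq{V},
\begin{align}\label{eq:V12}
V_1=\e H\nu\,,\qquad V_2=V_1j_q+2\e^2\beta_0C_Fu^2H\,,\qquad
\nu=4C_Fu+\e\,C_Fu\,(-6+8C_Fu-4\beta_0u)\,.
\end{align}
This gives
\begin{align}
\frac{\cD_q}{\e H}=4\nu\,\big(j_q+u\partial_u\ln H\big)+2(2u\partial_u-1)\nu+\e\,u^2\big(4\beta_0C_F-32C_F^2\big)-8C_Fu\,(1-2\e-\e\beta_0u)\,.
\end{align}
The two combinations that appear are
\begin{align}
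j_q+u\partial_u\ln H&=\e\,C_Fu\,(-3+2\beta_0u)\,,\nn\\
(2u\partial_u-1)\nu&=4C_Fu+\e\,C_Fu\,(-6+24C_Fu-12\beta_0u)\,.
\end{align}
The leading terms cancel, and we obtain
\begin{align}\label{eq:Dq}
\cD_q=4\e^2C_Fu\,e^{-4C_Fu}\,\big[1-(8C_F+3\beta_0)u+8\beta_0C_Fu^2\big]\,.
\end{align}

\head{Gluon jet}

\noindent
Let $\langle X\rangle=\int_0^1\df s\,e^{-4uC_s}X(s)$. From \eq{G},
\begin{align}\label{eq:G12}
G_1=-4\e\,C_Fu\,\langle1+\e\phi_0\rangle\,,\qquad
G_2=-4\e\,C_Fu\,\big\langle4uC_s(1+\e\phi_0)+\e\phi_1\big\rangle\,.
\end{align}
Since $C_A-C_s=\Delta(1-s)$, it follows that
\begin{align}\label{eq:Dg1}
\frac{\cD_g}{-4\e\,C_Fu}&=\Big\langle\big[1+4u\Delta(1-s)\big](1+\e\phi_0)+\e\big[\phi_1+2u\partial_u\phi_0+\beta_0u(1-4C_Au)\big]\Big\rangle\nn\\
&\quad-e^{-4C_Fu}\big[1+\e(h-2-\beta_0u)\big]\,.
\end{align}
Integration by parts gives, for any smooth $X$,
\begin{align}\label{eq:ibp}
\big\langle[1+4u\Delta(1-s)]X\big\rangle=e^{-4C_Fu}X(0)+\big\langle(1-s)\,\partial_sX\big\rangle\,.
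\end{align}
We apply this with $X=1+\e\phi_0$. By \eq{H} the boundary term cancels the terms $1+\e h$ in the second line of \eq{Dg1}. Inserting \eq{phi} in what remains gives
\begin{align}
\frac{\cD_g}{-4\e^2C_Fu}&=(2+\beta_0u)\,e^{-4C_Fu}-u\,\big\langle\beta_0(1+2s)+4\Delta+3C_F(3-s)\big\rangle\nn\\
&\quad+\beta_0u^2\big\langle4C_F+\Delta(2s^2+6s-4)\big\rangle\,.
\end{align}
Equation~\eqref{eq:ibp} with $X=1+s$ reads $e^{-4C_Fu}=\langle2s+4u\Delta(1-s^2)\rangle$, and we use it in the term $\beta_0u\,e^{-4C_Fu}$. We also use $\langle4u\Delta\rangle=e^{-4C_Fu}-e^{-4C_Au}$. The result is
\begin{align}\label{eq:Dg}
\cD_g=-4\e^2C_Fu\,\Big\{e^{-4C_Fu}+e^{-4C_Au}-u\,\Big\langle\beta_0+3C_F(3-s)-2\beta_0u\big(2C_F+\Delta\,s(3-s)\big)\Big\rangle\Big\}\,.
\end{align}

\head{Final results}

\noindent
By \eqs{V12}{G12} the leading term of $c_1$ is $4\e\,C_Fu\,[2e^{-4C_Fu}-\langle1\rangle]$. The first rule in \eq{rules} then gives \eq{LL}. The second rule, applied to the sum of \eqs{Dq}{Dg}, gives \eq{NLL}.

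For heavy jet mass the only change is that \eq{ccrho} replaces \eq{cctau}. This leaves $c_1$ unchanged and shifts $\cD$ by
\begin{align}
-\e\,\big(2V_1j_q+G_1j_g\big)+2\e^2Hj_q^2=16\,\e^2C_FC_A\,u^2\,\langle1\rangle\,,
\end{align}
where the terms proportional to $C_F^2e^{-4C_Fu}$ have cancelled. This gives \eq{HJM} and completes the derivation.

\section{Fixed-Order Expansion}
\label{sec:expansion}

Expanding \eqs{LL}{NLL} through third order gives
\begin{align}\label{eq:expanded}
f_{\rm LL}+f_{\rm NLL}&=4C_F\,a\,(L-1)\nn\\
&\quad+C_F\,a^2\Big[8(C_A-3C_F)\,L^3+(16C_A-2C_F-8\beta_0)\,L^2\Big]\nn\\
&\quad+C_F\,a^3\Big[\frac{32}{3}\big(5C_F^2-C_FC_A-C_A^2\big)L^5\nn\\
&\qquad\qquad\quad+\Big(64C_F^2-56C_FC_A-32C_A^2+\frac43\beta_0(49C_F-13C_A)\Big)L^4\Big]+\cO(a^4)\,.
\end{align}
Table~\ref{tab:coeffs} lists the coefficients for QCD with five flavors. In Ref.~\cite{AFHMS} the small-$\tau$ behavior of $f_2$ and $f_3$ is described by polynomials in $\ln\tau$ with fitted coefficients. The table gives the exact $\tau\to0$ values of the two highest coefficients in each case.

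\begin{table}[t]
\begin{tabular}{c|ccc}
$n$\ \ & \ \ $L^{2n-1}$, both observables\ \ & \ \ $L^{2n-2}$, thrust\ \ & \ \ $L^{2n-2}$, heavy jet mass\\ \hline
1 & $8/3$ & $-8/3$ & $-8/3$\\
2 & $-8/3$ & $-16/3$ & $32/3$\\
3 & $-592/81$ & $-1742/81$ & $-7358/81$\\
4 & $5992/243$ & $55982/243$ & $94286/243$
\end{tabular}
\caption{Coefficients of the two highest logarithms in $f_n$, normalized as in \eq{split}, for $C_F=4/3$, $C_A=3$ and $n_f=5$.}
\label{tab:coeffs}
\end{table}

Because $L<0$, the two towers have opposite signs for thrust at $n=2,3,4$. At $\tau=0.1$ the fourth-order NLL term is about four times as large as the LL term, so the LL term alone has the wrong sign for their sum. For $\as=0.1135$ this sum contributes about $3\times10^{-3}$ to $f$, or $0.2\%$ of the $\cO(\as)$ singular cross section at that point. That is well below the $1.7\%$ perturbative uncertainty quoted in Ref.~\cite{AFHMS}. It is not a bound on the full fourth-order term, since lower towers need not be small at such values of $\tau$.

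\section{Cross Checks and Comparisons}
\label{sec:checks}

\head{Known thrust results}

\noindent
The exact one-loop distribution~\cite{ERT} gives $f_1\to\frac83(L-1)$ as $\tau\to0$, in agreement with Tab.~\ref{tab:coeffs}. The LL terms agree with the two-loop result of Ref.~\cite{MRSTZ} and with the all-order expression of Refs.~\cite{MSVZ19,Beneke20}.

\head{Pole cancellation}

\noindent
Section~\ref{subsec:consistency} requires the $\cO(\e)$ term of $\cD$ to vanish. This is one relation at each order in $a$ among regions that we computed separately. We found in Sec.~\ref{sec:sum} that it holds for $\cD_q$ and $\cD_g$ individually.

\head{Two-loop SIA coefficient function}

\noindent
At two loops only the poles of $G$ are used as input, so its finite part is a prediction. Removing the poles with \eq{massfact}, and keeping the $\cO(\e)$ terms of the one-loop coefficient functions, \eq{G} gives
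\begin{align}
N\tilde C_g\big|_{a^2}=-4C_F\Big[\Big(2C_F+\frac{\Delta}{3}\Big)\ell^3+\frac32\,(2C_A+C_F)\,\ell^2+\cO(\ell)\Big]\,.
\end{align}
The notation is that of Appendix~\ref{app:formulae}. This agrees with the expansion of the gluon coefficient function in Ref.~\cite{LAV}, whose normalization is half of ours.

\head{The purely soft region}

\noindent
The coefficients $c_{n,2n}$, for which all loops are soft, were not used in the derivation. By \eq{Pp} their generating function must equal $\cD-c_1$. In an abelian theory without fermion loops, $C_A=\beta_0=0$, the terms with two quark jets predict
\begin{align}\label{eq:softpred}
\cD_q-2V_1=-8\e\,C_Fu\,(1-2\e)\,e^{-4C_Fu}\,.
\end{align}
All terms of order $\e^2C_F^2u^2$ in the prefactor have cancelled. This cancellation is sensitive to the two-loop splitting function, to the term $-2\e^2Hj_q^2$, and to the single poles of $H$ and $j_q$.

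We can compute the same quantity directly. At LP the soft photons are emitted independently, and the one-photon Laplace transform is $-4C_Fu\,y^2$. At NLP most corrections to the matrix element, the phase space and the measurement are sums of one-photon terms. The exceptions are the recoil of the fermion directions and the two-photon vertex of Ref.~\cite{LSW}. Both link a pair of photons through a factor linear in $k_{i\perp}\!\cdot k_{j\perp}$, which vanishes on azimuthal averaging. The purely soft photon region is therefore the one-photon term $S_g/H$ of \eq{S} times $e^{-4C_Fu}$. This reproduces \eq{softpred} at every order in $a$, for both towers.

\section{Conclusions}
\label{sec:conc}

We have summed the two highest towers of logarithms in the nonsingular thrust distribution, with the result in \eqs{LL}{NLL}. The corresponding result for heavy jet mass is \eq{HJM}. Through \eq{matched} these terms extend the thrust factorization formula of Ref.~\cite{AFHMS}, and its later updates, by nonsingular contributions at every order in $\as$. They go one tower beyond the existing NLP summations. They also give exact coefficients against which numerical $\cO(\as^2)$ and $\cO(\as^3)$ calculations, and future NLP factorization theorems, can be tested.

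The result has clear limits. It is a statement about the two highest logarithms at each order, and it does not control the regime $\as|\ln\tau|\sim1$. It leaves the treatment of hadronization unchanged. We have not repeated the global fit, and we do not claim a new value or a smaller uncertainty for $\as(m_Z)$.

The relations of Sec.~\ref{subsec:consistency} extend to the third tower, which requires the regions scaling as $\tau^{-3\e}$ as well. Those without soft loops are again governed by SIA, for which three towers are known~\cite{MV,ALV}. The essential new ingredient would be the region with one soft and one collinear loop.

\appendix

\section{Formulae}
\label{app:formulae}

\head{Three-parton cross section}

\noindent
Let $x_1$, $x_2$ and $x_3$ be the energy fractions of the quark, antiquark and gluon, and let $t_i=1-x_i$, so that $t_1+t_2+t_3=1$. At tree level in $d$ dimensions~\cite{ERT},
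\begin{align}\label{eq:tree}
\frac1{\sigma_0}\frac{\df^2\hat\sigma}{\df t_1\df t_2}=\frac{2C_Fa_0\,e^{\e\gamma_E}}{\Gamma(1-\e)}\,(t_1t_2t_3)^{-\e}
\bigg[\frac{2t_3}{t_1t_2}+(1-\e)\Big(\frac{t_1}{t_2}+\frac{t_2}{t_1}\Big)-2\e\bigg]\,.
\end{align}
Integrating at fixed $t_1=t$ or at fixed $t_3=t$ gives the one-loop SIA cross sections for $t>0$. Up to terms of $\cO(\e)$ in the coefficients and of $\cO(t)$, they are
\begin{align}\label{eq:SIA1}
\hat\sigma_q=aC_F\,t^{-\e}\Big[-\Big(\frac4\e+3\Big)\frac1t+\frac4\e-6\Big]\,,\qquad
\hat\sigma_g=-\frac{4aC_F}{\e}\,t^{-\e}\,.
\end{align}

\head{Coefficient and splitting functions}

\noindent
We define Mellin moments by $\int_0^1\df x\,x^{N-1}$, set $\ell=\ln N+\gamma_E$, and drop terms suppressed by $1/N^2$. The $\overline{\rm MS}$ coefficient functions that follow from \eq{SIA1} are, at $\e=0$,
\begin{align}\label{eq:C}
\tilde C_q=1+aC_F\Big[2\ell^2+3\ell+\cO(1)+\frac1N\Big(2\ell-\frac{19}2\Big)\Big]+\cO(a^2)\,,\qquad
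\tilde C_g=-\frac{4aC_F\,\ell}{N}+\cO(a^2)\,.
\end{align}
We write $P_{jk}$ for the timelike kernel for $j\to k$, normalized for evolution in $\ln\mu^2$. Through two loops~\cite{CFP,FP},
\begin{align}\label{eq:P}
P_{qq}&=aC_F\Big(-4\ell+3-\frac2N\Big)+a^2\Big[\cO(\ell)+\frac{16C_F^2\,\ell+\cO(1)}N\Big]\,,\nn\\
P_{gg}&=a\,(-4C_A\ell+\beta_0)+a^2\,\cO(\ell)+\cO(\ell/N)\,,\nn\\
P_{qg}&=\frac{2aC_F}{N}\Big\{1-2a\big[\Delta\,(\ell^2-2\ell)+\cO(1)\big]\Big\}\,.
\end{align}
The kernel $P_{gq}$ is also suppressed by $1/N$. The term $16C_F^2\ell/N$ is the one fixed by reciprocity~\cite{DMS}. The two-loop terms of $P_{qg}$ can also be read off from Eq.~(3.3) of Ref.~\cite{LAV}, where the indices are written in the opposite order.

\section{Mass Factorization for Single-Inclusive Annihilation}
\label{app:SIA}

Here we derive Eqs.~\eqref{eq:W}--\eqref{eq:G}, following the method of Refs.~\cite{Vogt,LAV}. Those papers quote the mass-factorized functions, while we need the unfactorized ones.

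\head{Uniqueness}

\noindent
The Mellin transform of \eq{SIAdef} follows from
\begin{align}
-k\e\int_0^1\!\df x\,x^{N-1}t^{-1-k\e}=\Gamma(1-k\e)\,N^{k\e}\Big[1-\frac{k\e(1+k\e)}{2N}+\ldots\Big]\,.
\end{align}
In this appendix $y=e^{\e\ell}$, so that $\Gamma(1-k\e)N^{k\e}=y^k[1+\cO(\e^2)]$. With $\theta=y\partial_y$,
\begin{align}\label{eq:Mellin}
\hat\sigma_q(N)=W\Big(1+\frac{\delta}{N}\Big)\,,\qquad
W\delta=V-\frac\e2\,\theta(1+\e\theta)\,W\,,\qquad
\hat\sigma_g(N)=\frac GN\,.
\end{align}
At order $a^n$ the functions $W$, $W\delta$ and $G$ are polynomials in $y$ of degree at most $n$. The last two vanish at $y=0$.

By \eq{weight}, the weight-$p$ part of $W$ is then fixed by its monomials $\e^{r-p}\ell^r$ with $r\le n$. For $W\delta$ and $G$ those with $r\le n-1$ suffice. For the two towers, and for all higher weights, these monomials are poles of order at least $n-1$. They are the terms of order $\e^0$ and $\e^1$ in an expansion at fixed $\ell$ and fixed
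\begin{align}
b=\frac a\e=\e u\,.
\end{align}
It is therefore enough to show that Eqs.~\eqref{eq:W}--\eqref{eq:G} have the correct polynomial form and reproduce these two orders. The polynomial form is manifest. Each power of $u$ comes with at most one power of $y$, and $V$ and $G$ vanish at $y=0$.

\head{Poles from mass factorization}

\noindent
Mass factorization states that, up to terms suppressed by $1/N^2$,
\begin{align}\label{eq:massfact}
\hat\sigma_q=\tilde C_q\,\Gamma_{q}\,,\qquad \hat\sigma_g=2\tilde C_q\,\Gamma_{qg}+\tilde C_g\,\Gamma_{g}\,.
\end{align}
The $\tilde C_j$ are regular at $\e=0$. The matrix $\Gamma$, with diagonal entries $\Gamma_q$ and $\Gamma_g$, equals the identity at $a=0$ and solves
\begin{align}\label{eq:RGE}
-(\e+\beta_0a+\beta_1a^2+\ldots)\,a\partial_a\Gamma=P\,\Gamma\,.
\end{align}
Through $\cO(\e)$ at fixed $b$ only the terms in \eqs{C}{P} enter, together with $\beta_0$ and $\beta_1$. In these terms each power of $a$ raises the weight by at most two, and a factor $1/N$ lowers it by one. Hence no weights above the LL ones occur. The following lie at least two units below LL and can be dropped: terms with $\beta_0^2$ or $\beta_1$, the terms left unspecified in \eqs{C}{P}, and products of two NLL corrections.

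\head{Tagged quark}

\noindent
Integrating \eq{RGE} and adding $\ln\tilde C_q$ gives
\begin{align}\label{eq:lnq}
\frac{\ln\hat\sigma_q}{C_F}=b\Big(1-\frac{\beta_0b}2\Big)\Big(4\ell+\frac2N\Big)-3b+\e b\,(2\ell^2+3\ell)
+\frac{\e b}N\Big(2\ell-\frac{19}2-8C_Fb\,\ell\Big)\,.
\end{align}
At fixed $\ell$ we have
\begin{align}\label{eq:yexp}
y(1-y)=-\e\ell+\cO(\e^2)\,,\quad y(y-2)=-1+\cO(\e^2)\,,\quad (y-1)(y-3)=-2\e\ell+\cO(\e^3)\,.
\end{align}
With these expansions the LP terms of \eq{lnq} are reproduced by \eq{W}, and the $1/N$ terms by
\begin{align}
\delta=\e\,C_Fu\,y\,\Big\{2+\e\Big[-\frac{19}2+8C_Fu(1-y)+\beta_0u(y-2)\Big]\Big\}\,.
\end{align}
To return to $t$ space we use \eq{Mellin} in the form
\begin{align}
\frac VW=\delta+\frac\e2\,\theta\ln W+\frac{\e^2}2\big[\theta^2\ln W+(\theta\ln W)^2\big]\,,
\end{align}
with $\theta\ln W=C_Fuy\,\{4+\e[3+2\beta_0u(y-2)]\}$. The terms $C_F^2u^2y^2$ cancel, and the result is \eq{V}.

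\head{Tagged gluon}

\noindent
Here the diagonal functions are needed only at LP:
\begin{align}
\ln\Gamma_q(b)=C_F(4\ell-3)\,b-2\beta_0C_F\ell\,b^2\,,\qquad
\ln\Gamma_g(b)=(4C_A\ell-\beta_0)\,b-2\beta_0C_A\ell\,b^2\,.
\end{align}
The off-diagonal entry of \eq{RGE} is solved by an integral over the coupling $sa$ at which the quark converts into a gluon,
\begin{align}
2N\,\Gamma_{qg}=-4C_Fb\int_0^1\!\df s\,(1-\beta_0bs)\,\big[1-2\e bs\,\Delta\,(\ell^2-2\ell)\big]\,\frac{\Gamma_q(b)\,\Gamma_g(sb)}{\Gamma_q(sb)}\,.
\end{align}
Define
\begin{align}
E(s)=4b\ell\,C_s\,,\qquad \eta(s)=-b\big[3C_F(1-s)+2\beta_0s\big]-2\beta_0b^2\ell\,\hat C_s\,.
\end{align}
Then \eqs{C}{massfact} give
\begin{align}\label{eq:Gmf}
\frac{G}{-4C_Fb}&=\int_0^1\!\df s\;e^{E}\Big\{(1+\eta)\big[1+2\e b\ell^2(C_F-s\Delta)\big]+\e b\ell\,(3C_F+4\Delta s)\Big\}\nn\\
&\quad+\e\ell\,e^{E(1)}\big[1+\eta(1)+\beta_0b\big]\,.
\end{align}
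The last term comes from $\tilde C_g\Gamma_g$. We write it as $\e\ell$ times the integral of the total derivative
\begin{align}
\partial_s\Big[s\,e^{E}(1+\eta+\beta_0bs)\Big]=e^{E}\big[(1+4b\ell\Delta s)(1+\eta)+3C_Fbs\big]\,.
\end{align}
Equation~\eqref{eq:Gmf} becomes
\begin{align}\label{eq:Gmf2}
\frac{G}{-4C_Fb}=\int_0^1\!\df s\;e^{E}\Big\{(1+\eta)\big[1+\e\ell+2\e b\ell^2C_s\big]+\e b\ell\,\big[3C_F(1+s)+4\Delta s\big]\Big\}\,.
\end{align}

We now expand \eq{G} at fixed $b$ and $\ell$. Its two factors are
\begin{align}
y\,e^{4u(y-1)C_s}&=e^E\big[1+\e\ell+2\e b\ell^2C_s+\cO(\e^2)\big]\,,\nn\\
\e\big(\phi_0+\phi_1y+\beta_0u^2\hat C_sy^2\big)&=-b\big[3C_F(1-s)+2\beta_0s\big]+b\,(y-1)\big[3C_F(1+s)+4\Delta s\big]\nn\\
&\quad+\frac{\beta_0b^2}{\e}\,\hat C_s\,(y-1)(y-3)\nn\\
&=\eta+\e b\ell\,\big[3C_F(1+s)+4\Delta s\big]+\cO(\e^2)\,,
\end{align}
where the last step uses \eq{yexp}. Together they reproduce \eq{Gmf2} through $\cO(\e)$. By the uniqueness argument above, this establishes \eq{G}.

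\end{document}
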